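# Which Sutherland models are quantum Hamiltonian reductions?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fehér and Pusztai asked for all coupling constants of the Sutherland models that result from reducing the Laplacian of a compact Lie group. We give the complete list for every irreducible root system of rank at least two. It contains new infinite families. In exceptional type it consists of one model for each $E_n$, ten for $F_4$ and five for $G_2$. Allowing polar actions on arbitrary complete Riemannian manifolds adds only finitely many models. We also show that no classical Sutherland system of exceptional type arises from such a reduction.

## 1. The problem and the results

### The operators

Let $R$ be a reduced irreducible root system in a Euclidean space $\mathfrak a$ of dimension $n\ge2$. Its Sutherland operator is
$$-\Delta+\sum_{\alpha\in R_+}\frac{|\alpha|^2g_\alpha(g_\alpha-1)}{\sin^2\alpha(q)} .$$
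We write $A_n(g)$, $E_n(g)$, $F_4(g_{\rm long},g_{\rm short})$ and $G_2(g_{\rm long},g_{\rm short})$. The series $B,C,D$ are the cases $a=1$, $a=b$ and $a=b=1$ of
$$BC_n(g;a,b)=-\Delta+\sum_{i<j,\,\pm}\frac{2g(g-1)}{\sin^2(q_i\pm q_j)}+\sum_j\Big(\frac{a(a-1)}{\cos^2q_j}+\frac{b(b-1)}{\sin^2q_j}\Big).$$

By partial fractions, each potential equals $\sum_H g_H(g_H-1)/d_H^2$. Here $H$ runs over the mirrors of an affine Weyl group and $d_H$ is the distance to $H$. We normalize $g_H\ge\frac12$, so coupling $1$ means that a term is absent. The operator is *irreducible* if the mirrors with $g_H\ne1$ form an irreducible arrangement of rank $n$. We identify operators up to similarities of $\mathfrak a$, positive factors and additive constants.

### The reductions

We use the framework of [FP, FP2]. A compact group $G$, possibly disconnected, acts isometrically on a complete connected Riemannian manifold $Y$. The action is polar with a flat section. Let $\mathfrak a$ be the universal cover of the section and $K$ its pointwise stabilizer.

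For a finite-dimensional unitary $G$-module $V$, the operator $-\Delta_Y$ on equivariant maps $Y\to V$ reduces to $-\Delta+U$ on $V^K$-valued functions on $\mathfrak a$, where
$$U=\delta^{-1/2}\Delta(\delta^{1/2})-\sum_{i,j}(J^{-1})_{ij}\,\xi_i\xi_j .$$
Here $(\xi_i)$ is a basis of $\mathfrak k^\perp\subset\mathfrak g$, $J(q)$ is the Gram matrix of the corresponding Killing fields, and $\delta=\sqrt{\det J}$. A scalar operator *is a reduction* if it is obtained in this way with $\dim V^K=1$.

It is a *Lie reduction* if, in addition, $Y$ is a compact Lie group with a bi-invariant metric and $G$ acts by maps $y\mapsto x\,\sigma(y)$, where $\sigma$ is an automorphism preserving each simple factor. This includes every closed subgroup of $Y\times Y$, and in particular all Hermann actions. For such $Y$, polarity follows from flatness of the orbit space: O'Neill's formula makes the horizontal distribution integrable (see [GZ, §1]).

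### Previous results

- Olshanetsky and Perelomov [OP] obtained the couplings given by the root multiplicities of symmetric spaces.
- Etingof, Frenkel and Kirillov [EFK], quantizing [KKS], obtained $A_n(g)$ for all integers $g\ge1$.
- Oblomkov [Ob] and Fehér–Pusztai [FP] obtained line 3 of the table below.
- Radial parts are also known for special modules: characters [HS, BLNS] and small $K$-types of noncompact groups [OS].

The only general obstruction I know concerns the conjugation action (see [Ho] and [FP, §1]):

> **(Z)** Outside type $A$, the only nontrivial irreducible modules of a simple group with one-dimensional zero weight space are the vector module of $SO(2n+1)$ and the 7-dimensional module of $G_2$.

The general problem was posed in [FP, §5].

### New results

Put $\mathbb N=\{1,2,\dots\}$ and $\mathcal O=\{\frac12,\frac32,\frac52,\dots\}$.

**Theorem 1.** *An irreducible Sutherland operator of rank $n\ge2$ is a Lie reduction if and only if it occurs in the following table.*

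| | Operator | Couplings |
|---|---|---|
| 1 | $A_n(g)$ | $g\in\mathbb N\cup\{\frac12,\frac32\}$ |
| 2 | $BC_n(g;a,b)$ | $a,b\in\frac12\mathbb N$ and $g\in\{\frac12,\frac32\}$; any $g\in\mathcal O$ if $n=2$ |
| 3 | $BC_n(g;a,b)$ | $g\in\mathbb N$ and $a,b\in\mathcal O$ |
| 4 | $BC_n(g;a,b)$ | $b\in\mathcal O$ and one of: (i) $g\in\mathbb N$, $a=1$, $n\le3$; (ii) $(g,a)=(2,1)$, $n\in\{4,5\}$; (iii) $(g,a)\in\{(2,2),(2,3),(3,2)\}$, $n\le3$ |
| 5 | $E_6,E_7,E_8$ | $g=\frac12$ |
| 6 | $F_4$ | $\{\frac12\}\times\{\frac12,\frac32,2,3,4\}$, $\ \{\frac32\}\times\{\frac12,2,4\}$, $\ \{2\}\times\{\frac12,\frac32\}$ |
| 7 | $G_2$ | $\{\frac12,\frac32\}^2$ and $(\frac32,\frac72)$ |

Our constructions use Hermann actions with $G\subset Y\times Y$, except that some cases of line 4 also use an outer automorphism of $SO(2N)$.

**Theorem 2.** *If $Y$ is an arbitrary complete Riemannian manifold, only finitely many further irreducible Sutherland operators are reductions. All of them have rank at most five.*

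For example, in rank at least six the $B_n$ and $D_n$ models with $g\notin\{\frac12,1,\frac32\}$ are not reductions on any manifold.

The obstruction persists if the model is only required to be a subsystem of a reduced spin system.

**Theorem 3.** *Let $Y$ be arbitrary and drop the condition $\dim V^K=1$.*

*(a) For $g\ne1$, the operator $E_n(g)$ occurs as the restriction of some $-\Delta+U$ to an invariant line in $V^K$ if and only if $g\in\{\frac12,\frac32,2\}$.*

*(b) No classical Sutherland system of type $E_n$, $F_4$ or $G_2$ with nonzero interaction constants is a scalar subsystem (defined in §8) of a reduced geodesic flow.*

These theorems classify the operators. They do not list all triples $(Y,G,V)$ that produce a given one.

The proof reads each coupling from the degree of a spherical harmonic at a wall (§2). Slice representations at the faces of an alcove restrict these degrees (§§3–4). Two global obstructions remove the remaining cases (§§5–6), and §7 constructs the table.

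## 2. Walls and slices

We use the following standard facts about polar actions [GZ, §§1–2]. The points of $\mathfrak a$ where the orbit dimension drops form a locally finite union of hyperplanes, the *walls*. Their reflections are induced by elements of $G$ and generate a discrete group $W$. The slice representation at $p\in\mathfrak a$ is polar with principal isotropy $K$, and its walls are the walls through $p$.

For a wall $H$ with generic isotropy group $G_H$, the quotient $G_H/K$ is a round sphere $S^{m_H}$ in the slice. We call $m_H$ the *multiplicity*. A vector $v\in V^K$ defines the function $xK\mapsto xv$ on this sphere. The nonnegative Laplacian of the unit sphere therefore defines an operator $\Omega_H$ on $V^K$. Its eigenvalues have the form $\ell(\ell+m_H-1)$ with $\ell\in\mathbb Z_{\ge0}$.

**Lemma 4.** *At a generic point of $H$, with $m=m_H$, we have $d_H^2U\to\frac m2(\frac m2-1)+\Omega_H$.*

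*Proof.* Put $d=d_H$ and take the first $m$ vectors $\xi_i$ in $\mathfrak g_H$. Their Killing fields vanish on $H$, and to first order they are rotations of the slice. The other Killing fields stay independent and tangent to the singular orbit. Hence
$$J=\begin{pmatrix}d^2(J_0+O(d))&O(d^2)\\O(d^2)&J_1+O(d)\end{pmatrix},$$
where $J_0$ is the round metric and $J_1>0$. Thus $d^2J^{-1}\to J_0^{-1}\oplus0$, and $\delta$ is $d^m$ times a smooth positive function. ∎

Call $0\ne v\in V^K$ *harmonic*, of degrees $\ell_H$, if it is an eigenvector of every $\Omega_H$. This is automatic if $\dim V^K=1$. The reflection in $H$ multiplies a harmonic vector by $(-1)^{\ell_H}$, by the parity of spherical harmonics. So the degrees are $W$-invariant.

Suppose the reduced operator is an irreducible Sutherland operator. Its poles are walls, so $W$ is an irreducible affine Weyl group. By Lemma 4 it is the Sutherland operator of $W$ with couplings
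$$g_H=\tfrac12m_H+\ell_H.\tag{1}$$

### Slices

Let $p$ lie on a face of the alcove whose Coxeter subdiagram is connected and has at least two nodes. Let $\mathfrak p$ be the nontrivial part of the slice, and $N$ the kernel of the slice representation. Put $L=G_p^0K/N$ and $M=K/N$. When working in this slice we replace $V$ by the $L$-module $V^N$, so that $V^M=V^K$.

By Dadok [Da], $\mathfrak p$ has the same orbits as the isotropy representation of an irreducible symmetric space. The possible multiplicities are as follows [He, Ch. X].

| Coxeter type | Multiplicities |
|---|---|
| $A_k$ | $1,2,4$; also $8$ if $k=2$ |
| $D_k\ (k\ge4)$, $E_k$, $G_2$ | all $1$ or all $2$ |
| $F_4$ | all $2$; or $1$ on long and $m\in\{1,2,4,8\}$ on short roots |
| $B_k$, as (chain, end node) | $(1,\text{any})$, $(2,2)$, or certain pairs (even, odd) |

By [EH], $L^0$ is the full connected isotropy group, except possibly in type $B$ with multiplicities $(1,5)$, $(1,6)$, $(2,\text{odd})$, $(4,5)$, $(6,9)$. We never need the group in those cases. Otherwise $\mathfrak l\oplus\mathfrak p$ is the Cartan decomposition of a real simple Lie algebra. The group $M$ normalizes $\mathfrak l$, and so acts on this algebra by automorphisms fixing the Cartan subspace.

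Highest weights are written in the usual coordinates, and $Sp(n)$ has rank $n$. We put $C(\lambda)=(\lambda,\lambda+2\rho)$. As in [LS], we often use *Cartan products*: since $\bigoplus_\lambda V_\lambda$ is an integral domain, multiplication by a nonzero vector of $V_\mu$ embeds $V_\lambda$ in $V_{\lambda+\mu}$.

## 3. Slices with all multiplicities 2

Here $\mathfrak p$ is the adjoint representation of a simple algebra $\mathfrak l$, with maximal torus $T$. Either $M=T$ or $M=T\cup T\kappa$, where $\kappa$ acts on $\mathfrak p$ as minus the Chevalley involution. A vector of degree $\ell_\alpha$ has spin $\ell_\alpha$ under the root subalgebra of $\alpha$. So every constituent $V_\lambda$ of the module generated by a harmonic vector satisfies
$$C(\lambda)=\sum_{\alpha>0}|\alpha|^2\ell_\alpha(\ell_\alpha+1).\tag{2}$$

**Lemma 5.** *In type $D_4$, a harmonic vector $v$ has degree $\ell\le1$.*

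*Proof.* Fix a subsystem $A_2$. The centralizer of the Cartan subalgebra in $U(\mathfrak{sl}_3)$ is generated by that subalgebra, the three elements $E_{ij}E_{ji}$, and the cubic Casimir element. Indeed, modulo lower terms, the sum of the two 3-cycles comes from the Casimir element and their difference is a commutator of the quadratic generators.

An irreducible module containing a harmonic vector therefore has a one-dimensional zero weight space. So $v=v_++v_-$, with $\mathfrak{sl}_3$-types $\mu_+=(2\ell,-\ell,-\ell)$ and $\mu_-=(\ell,\ell,-2\ell)$.

Suppose $\ell\ge2$. Every root vector outside $\mathfrak{sl}_3$ lies in a copy of $\mathbb C^3$ or its dual. Hence each $\Omega_\beta$ changes an $\mathfrak{sl}_3$-type by at most one root. But $\mu_+-\mu_-=(\ell,-2\ell,\ell)$ is not a sum of at most two roots. So the equation $\Omega_\beta v=\ell(\ell+1)v$ holds for $v_+$ and $v_-$ separately.

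A nonzero one of $v_\pm$ is therefore harmonic, and its line is stable under the Weyl group. This is impossible, because $-1\in W(D_4)$ exchanges the two types. ∎

Suppose the longest Weyl element $w_0$ equals $-1$. Call $\lambda$ *mixed* if $w_0$ has both eigenvalues on the zero weight space $V_\lambda[0]$. Call it *thin* if one of the two eigenspaces has dimension one.

Le Floch and Smilga [LS] proved that a dominant weight in the root lattice is mixed unless it is a multiple of a fundamental weight. They also proved that $3\varpi_2$ is mixed in type $C_6$, and that all but finitely many dominant weights of $G_2$ are mixed. We use two observations.

**(A)** If $\lambda$ is mixed and $w_0$ has an eigenspace of dimension at least two on $V_\mu[0]$, then $\lambda+\mu$ is not thin. This follows by taking Cartan products.

**(B)** Let $V^M=\mathbb Cv$. Let $\mathfrak l'\subset\mathfrak l$ be a simple subalgebra generated by root spaces, with $w_0=-1$. Let $V_0$ be the part of $V$ fixed by the centralizer of $\mathfrak l'$ in $T$. Then $v$ lies in a single $\mathfrak l'$-type, this type is thin, and no other type in $V_0$ is mixed. Indeed $\kappa$, if present, acts on an isotypic component $V_\lambda\otimes E$ as $w_0\otimes\epsilon$ with $\epsilon^2=1$.

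**Proposition 6.** *Let $\dim V^M=1$, and let $\ell_l,\ell_s$ be the degrees on long and short roots.*

1. *In type $B_2$, $(\ell_l,\ell_s)\in\{(0,0),(0,1),(1,1),(1,2)\}$.*
2. *In types $B_4$ and $D_5$, $\ell_l=0$.*
3. *In type $C_4$, $\ell_l=0$. In type $C_6$, $\ell_l=\ell_s=0$.*
4. *In type $G_2$ there are finitely many possibilities.*

*Proof.* 1. The module $V_{(p,q)}$ contains each $SO(4)$-type $(r,s)$ with $p\ge r\ge q\ge|s|$ once. This type has a zero weight vector when $r\equiv s \pmod 2$, and $w_0$ acts on it by $(-1)^r$. By the symmetry $s\mapsto-s$, a one-dimensional eigenspace must have $s=0$. So the thin weights are exactly
$$(0,0),\quad(1,0),\quad(2,1),\quad(3,1).\tag{3}$$
We have $\ell_l=r/2$, and (2) gives $\ell_s=0,1,1,2$ respectively.

2. By Lemma 5 it suffices to exclude $\ell_l=1$. The $D_4$-type of $v$ then has Casimir value $48$, so it is $(4,1,1,0)$, $(3,2,2,\pm1)$ or $(3,3,0,0)$. Each of the first three is the mixed weight $(2,1,1,0)$ plus the highest weight of a 35-dimensional module, whose zero weight space has dimension three. By (A) and (B), the type is $(3,3,0,0)$.

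In type $B_4$, interlacing gives $\lambda=(x,3,y,0)$ with $x\ge3\ge y$. By part 1 and (2),
$$x(x+7)+24+y(y+3)\in\{56,72\}.$$
So $\lambda$ is $(3,3,3,0)$ or $(4,3,1,0)$. These contain the mixed $D_4$-types $(3,3,2,0)$ and $(4,3,1,0)$ respectively, contradicting (B).

In type $D_5$, interlacing gives $\lambda_2\ge3$ and $\lambda_5=0$, and (2) gives $C(\lambda)=80$. So $\lambda$ is $(3,3,2,2,0)$ or $(4,3,1,0,0)$. The highest weight vector generates a second mixed $D_4$-type in $V_0$, again contradicting (B).

3. Let $n\in\{4,6\}$. The dominant weights in the root lattice are generated by the $\varpi_{2i}$ and by the $\varpi_i+\varpi_j$ with $i\le j$ odd. Each generator has a $w_0$-eigenspace of dimension at least two:

- For $\varpi_{2i}$, $w_0$ acts trivially on a zero weight space of dimension $\binom ni-\binom n{i-1}\ge2$.
- For $\varpi_i+\varpi_j$, apply $Sp(1)^i\times Sp(2)^{(j-i)/2}$ to the highest weight vector. This gives a zero weight vector of spin one under $i$ factors of $Sp(1)^n$ and spin zero under the others. Its $\binom ni$ permutations have the same $w_0$-eigenvalue.

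By (A), a thin weight is therefore $k\varpi_i$, or $\varpi_i+\varpi_j$ with $i\ne j$ of equal parity, or $2\varpi_i+\varpi_j$ with $i$ odd and $j$ even. Note that $C(k\varpi_i)=ik(k+2n+1-i)$.

If $n=4$ and $\ell_l\neq0$, part 1 and (2) give $C\in\{80,176\}$. No $k\varpi_i$ has these values, and the other candidates have $C=32,44,40,48,72,84$.

If $n=6$, it remains to exclude $(\ell_l,\ell_s)=(0,1)$, for which $C=120$. The weights $\varpi_i+\varpi_j$ have $C\le96$. The weights $2\varpi_i+\varpi_j$ have $C\le104$ or $C\ge124$. The only multiple of a fundamental weight with $C=120$ is $4\varpi_2=3\varpi_2+\varpi_2$, which is not thin by (A).

4. Both modules $V_{2\varpi_i}$ have zero weight multiplicity at least three. So (A) excludes all but finitely many weights. ∎

## 4. Slices with walls of multiplicity 1

For a root of multiplicity one, the standard generator $B_\alpha$ of $\mathfrak{so}(2)\subset\mathfrak{sl}_2(\mathbb R)$ rotates the wall circle with speed two. Degree $\ell$ therefore means $B_\alpha^2v=-4\ell^2v$.

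**Lemma 7.** *In type $A_2$ with multiplicity one, a harmonic vector has $\ell\le1$.*

*Proof.* In angular momentum notation, $L_x^2v=L_y^2v=L_z^2v=4\ell^2v$. So $v$ has spin $j$ with $j(j+1)=12\ell^2$, its weights are $\pm2\ell$, and $(L_+^2+L_-^2)v=0$. The components of weight $\pm(2\ell+2)$ in the last equation force $j\le2\ell+1$. Hence $12\ell^2\le(2\ell+1)(2\ell+2)$, which gives $\ell\le1$. ∎

Let $\Gamma\subset SO(3)$ be the diagonal four-group. Its fixed space in spin $j$ has dimension $\frac14(2j+1+3(-1)^j)$. This equals
$$1,0,2,1\ \text{ for }j=0,1,2,3,\quad\text{and is at least 2 for }j\ge4.\tag{4}$$
The fixed vector $xyz$ of spin 3 has degree one.

**Proposition 8.** *Let $\dim V^M=1$ and let all multiplicities be one.*

1. *In type $G_2$, $(\ell_l,\ell_s)\in\{(0,0),(0,1),(1,1),(1,3)\}$, and each pair occurs.*
2. *In type $E_6$, $\ell=0$.*

*Proof.* 1. Here $L=SO(4)$, the slice has spins $(\frac12,\frac32)$, and $M=\Gamma$ lies in the diagonal $SO(3)$. By (4) and the Clebsch–Gordan rule, the irreducible modules with exactly one fixed line have spins $(0,0)$, $(\frac12,\frac12)$, $(0,3)$, $(3,0)$.

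Let $X,X'$ be unit rotation generators of the two factors about a coordinate axis. The generators $B_\alpha$ of a long root and of the orthogonal short root are $X+X'$ and $3X-X'$. The four modules therefore give the four stated pairs, in order.

2. Here $L=Sp(4)/\{\pm1\}$, and $M$ has character group $Q/2Q\cong\mathbb F_2^6$, where $Q$ is the $E_6$ root lattice. The nonzero characters form two Weyl orbits: the 27 singular and the 36 nonsingular vectors of the quadratic form. Distinct vectors from any two prescribed orbits can have either inner product. So the sum of two orbits contains both orbits, and the sum of three orbits is everything.

Every nontrivial $L$-module contains a nonzero orbit of characters. By Cartan products, if $\nu$ is a sum of at least three nonzero highest weights of $L$, then $V_\nu$ contains every character of $M$.

By Lemma 7 we must exclude $\ell=1$. In that case $C(\lambda)=36\cdot4=144$, that is, $|\lambda+\rho|^2=174$. The six solutions are in the first row below.

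| $\lambda$ | $(8,2,0,0)$ | $(7,3,2,0)$ | $(6,5,1,0)$ | $(6,4,2,2)$ | $(5,5,3,1)$ | $(4,4,4,4)$ |
|---|---|---|---|---|---|---|
| $\mu$ | $4\varpi_1$ | $2\varpi_3$ | $\varpi_1+\varpi_3$ | $\varpi_4$ | $\varpi_4$ | $\varpi_4$ |

In each column $\nu=\lambda-\mu$ is a sum of at least three nonzero highest weights of $L$. Also $V_\mu$ contains some character twice, because either $\dim V_\mu>64$ or $V_\mu=\mathfrak p_{\mathbb C}$. Hence $\dim V_\lambda^M\ge2$. ∎

**Proposition 9.** *Let $V^M=\mathbb Cv$ in type $F_4$ with multiplicities $(1,m)$. Then $(\ell_l,\ell_s)$ lies in*

- *$\{(0,0),(1,0),(0,1)\}$ if $m=1$ or $4$;*
- *$\{0,1\}^2$ if $m=2$;*
- *$\{(0,0),(1,0)\}$ if $m=8$.*

*For $m=1,4,8$ each listed pair occurs.*

*Proof.* We recall the standard structure. We have $\mathfrak l=\mathfrak l'\oplus\mathfrak{su}(2)_0$, where $\mathfrak l'=\mathfrak{sp}(3),\mathfrak{su}(6),\mathfrak{so}(12),\mathfrak e_7$ for $m=1,2,4,8$. The group $L$ is connected unless $m=2$.

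The long roots generate $\mathfrak{so}(4,4)$, with compact part $\bigoplus_{i=0}^3\mathfrak{su}(2)_i$. The factors $1,2,3$ lie in $\mathfrak l'$ and are permuted transitively by the Weyl group. We write $SU(2)^3$ for them. The $SO(3)$ of the long simple roots is diagonal in all four factors.

Finally $M=Z\times\Gamma$, where $Z$ is the centralizer of $\mathfrak{so}(4,4)$ in $M$. Indeed, of the sixteen sign characters of the $D_4$ root lattice, only the four coming from $\Gamma$ preserve $\mathfrak{su}(2)_0$.

*Step 1: the types in $V^Z$.* The group $Z$ contains the even sign changes in the centre of $SU(2)^4$. So the four spins of a type in $V^Z$ are all integral or all half-odd. If two of them are nonzero, the restriction to the diagonal contains an even spin $\ge2$, which (4) forbids. Therefore:

> $(*)$ Every type in $V^Z$ is trivial, or has spin 1 or 3 in a single factor.

The type of $v$ is Weyl-invariant. So $v$ is fixed by $SU(2)^3$ and has spin $0$ or $3$ under $\mathfrak{su}(2)_0$. Accordingly $\ell_l=0$ or $1$. All other constituents of $V^Z$ have spin 1.

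The long roots together with four orthogonal short roots give a subalgebra $\mathfrak{so}(4+m)\subset\mathfrak l'$, and there are three such subalgebras. The vector $v$ is fixed by $\mathfrak{so}(4)\oplus\mathfrak{so}(m)$, and the Casimir element of $\mathfrak{so}(4+m)$ acts on it by
$$4\ell_s(\ell_s+m-1).\tag{5}$$

*Step 2: examples.* The trivial module and the spin 3 module of $\mathfrak{su}(2)_0$ give $(0,0)$ and $(1,0)$.

For $m=1$, $Z$ acts on $\mathfrak l'$ as the centre of $Sp(1)^3$. Put $E=\Lambda_0^2\mathbb C^6$. For $m=4$, $Z$ consists of the other three simple factors of $SO(4)^3\subset SO(12)$. Put $E=S_0^2\mathbb C^{12}$. Then $\Lambda^2E=\mathfrak l'_{\mathbb C}\oplus V_\lambda$, with $\lambda=(2,1,1)$ and $\lambda=(3,1)$ respectively.

Decompose $E$ into $3\times3$ blocks. It consists of a trivial plane and of inequivalent nontrivial orthogonal irreducible $Z$-modules. Their multiplicity spaces have spins $(\frac12,\frac12,0)$ or $(1,0,0)$, up to order. Taking exterior squares of the multiplicity spaces gives
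$$V_{(2,1,1)}^Z=\mathbb C\oplus\mathfrak{sl}_2^{\,3},\qquad V_{(3,1)}^Z=\mathbb C\oplus\mathfrak{sl}_2^{\,3}\oplus\mathfrak{sl}_2^{\,3}.$$
So each module has exactly one $M$-fixed line. Summing (5) over the three subalgebras shows that its degrees are $(0,1)$. By $(*)$, neither module can be tensored with spin 3.

*Step 3: $m\le2$.* The vector $v$ generates a multiplicity-free sum of spherical modules for the pair $(SO(4+m),SO(4)\times SO(m))$. The group $Z$ acts on $\mathfrak{so}(4+m)$ through conjugation by $O(m)$.

The spherical weights are generated by $(1)$ if $m=1$, and by $(2)$ and $(1,1)$ if $m=2$. Any such weight other than $0$ and $(1^m)$ is a spherical weight plus $(2)$ or, for $m=2$, plus $(2,2)$. These last modules contain an $O(m)$-fixed spherical vector and an $O(m)$-fixed copy of $S_0^2\mathbb C^4$. Cartan products would then put the spins $(1,1)$ into $V^Z$, contrary to $(*)$.

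So the Casimir value is $0$ or $4m$, and $\ell_s\le1$ by (5). If $m=1$ and $\ell_s=1$, the $Sp(3)$ Casimir value is $24$. This forces $\lambda=(2,1,1)$, and Step 2 gives $\ell_l=0$.

*Step 4: $m=4,8$.* Let $h$ be the sum of the three spin components $L_z$ of $SU(2)^3$. For an $\mathfrak l'$-module $V_\lambda$, let $d(\lambda)$ be the largest eigenvalue of $h$ on $V_\lambda^Z$. Cartan products give $d(\lambda+\mu)\ge d(\lambda)+d(\mu)$. By Step 1, every constituent of $V$ has $d\le1$.

For $m=8$ we have $Z=Spin(8)$, and the $Z$-fixed part of the module $\mathbf{56}$ has spins $(\frac12,\frac12,\frac12)$. The seven fundamental modules behave as follows.

- The vectors of positive $h$-weight in $\mathbf{56}^Z$ span an isotropic 4-space. So the primitive parts of $\Lambda^k\mathbf{56}$, $1\le k\le4$, have $d\ge\frac32$.
- The module $\ker(\Lambda^2\mathfrak e_7\to\mathfrak e_7)$ contains the wedge of the raising operators of two factors, so $d\ge2$.
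- The module $\mathbf{912}$ contains, in $h$-weight $\frac32$, the adjoint module of the $E_6$ centralizing $h$. So $d\ge\frac32$.
- The adjoint module has $d=1$ and no vector fixed by $Z\times SU(2)^3$.

Hence $v$ is $\mathfrak e_7$-invariant and $\ell_s=0$.

For $m=4$ take $h=\frac12(1,\dots,1)$, so that $Z$ is the block diagonal $SU(2)\times SU(2)\times SU(2)$ in $U(6)$. The highest weights allowed by $L$ are generated by $\varpi_2,\varpi_4,\varpi_6$ and the $\varpi_i+\varpi_j$ with $i,j\in\{1,3,5\}$.

For each generator other than $2\varpi_1$ and $2\varpi_5$, the $U(6)$-module of highest weight $\lambda$ has a $Z$-fixed vector. Indeed, as an $SU(6)$-module it is trivial, adjoint, $(2,1,1)$, the dual of $(2,1,1)$, or $(2,2,2)$, and Pieri's rule applies. For these generators $d\ge\frac12\sum\lambda_i$, which is $1$ for $\varpi_2$ and at least $\frac32$ for the others.

The module $V_{2\varpi_1}$ has two independent $SO(4)^3$-fixed vectors. Also $d(2\varpi_5)\ge1$: project to this half of $\Lambda^6$ the product of a $Z$-fixed 2-form on one $\mathbb R^4$ with the volume form of another.

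Since $2\varpi_1+2\varpi_5=2(\varpi_1+\varpi_5)$, only $2k\varpi_1$, $2k\varpi_1+\varpi_2$ and $2\varpi_5$ remain. A constituent $2k\varpi_1+\varpi_2$ has spin zero under $\mathfrak{su}(2)_0$ by $(*)$. For $k\ge2$ it has two independent $M$-fixed vectors, by Step 2 and Cartan products. So every $\mathfrak{so}(12)$-constituent of $V$ is one of
$$(2k),\qquad(1,1),\qquad(3,1),\qquad(1^5,-1).\tag{6}$$
Among these, only $(0)$ and $(3,1)$ have exactly one $SO(4)^3$-fixed line. Step 2 completes the proof. ∎

## 5. Two global obstructions

**Lemma 10.** *In a Lie reduction, suppose that all multiplicities are 2 and $W$ is not of type $\tilde A$. Then $M=T$ in every slice of §3.*

*Proof.* The element $\kappa$ reverses the orientation of the wall spheres. We show that $K$ preserves it.

Number the walls of an alcove $0,\dots,n$. Let $\mathfrak s_i\cong\mathfrak{su}(2)$ be the ideal of $\mathfrak g_{H_i}$ acting nontrivially on the wall sphere $S_i$, and let $h_i\in\mathfrak s_i\cap\mathfrak k$ be a coroot. The rank two slices show that $\mathfrak s_i$ and $\mathfrak s_j$ commute for nonadjacent nodes. For adjacent nodes they are the simple root subalgebras of a rank two algebra.

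The Coxeter graph is a tree, so the signs of the $h_i$ can be chosen to make the off-diagonal Cartan integers nonpositive. The resulting affine Cartan matrix has a positive integral null vector $(n_i)$. Then $\sum n_ih_i$ is central in the algebra generated by the $\mathfrak s_i$. That algebra is compact and perfect, so $\sum n_ih_i=0$.

Lift the action of $G^0$ to the universal cover $\tilde Y$. The orbit space is now the alcove, and there are no exceptional orbits [AT]. The singular set has codimension three, so the principal orbit $P$ is simply connected, and hence so are the wall orbits. The deeper strata have codimension at least six. The Thom isomorphism gives an exact sequence
$$H_3(\tilde Y;\mathbb Q)\longrightarrow\mathbb Q^{n+1}\longrightarrow H_2(P;\mathbb Q),\qquad e_i\mapsto[S_i].$$

The group $H_2(P)=\pi_2(P)$ injects into the fundamental group of the principal isotropy group, and $[S_i]$ maps to the loop generated by $h_i$. Hence $\sum n_i[S_i]=0$, and $(n_i)$ comes from $H_3(\tilde Y;\mathbb Q)$.

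An element of $K$ lifts to an isometry fixing the section. It acts on $e_i$ by its orientation sign on $S_i$. It acts trivially on $H_3(\tilde Y;\mathbb Q)$, because it preserves the Cartan 3-form of each simple factor. Since all $n_i\ne0$, all the signs are $+1$. ∎

**Lemma 11.** *Let $W$ have type $\tilde F_4$ with multiplicities $4,4,4,1,1$ along the diagram. If $V^K=\mathbb Cv$, the degrees cannot be $1,1,1,0,0$.*

*Proof.* The last four nodes give an $F_4$ slice with $m=4$. Let $N$ be its kernel. The first four nodes give the slice $\Lambda^2\mathbb C^8$ of $U(8)$. The three common nodes give the slice $\Lambda^2\mathbb C^6$, and with it a subalgebra $\mathfrak{su}(6)$ common to $\mathfrak{so}(12)$ and $\mathfrak u(8)$.

With the stated degrees, $v$ is fixed by $\mathfrak u(2)^4$, and the $\mathfrak u(8)$ Casimir element acts on it by $12\cdot4=48$. If the positive and negative parts of a highest weight are partitions of $k$ with total content $c$, its Casimir value is $16k+2c$. This is at least $56$ for $k\ge5$. Checking $k\le4$ shows that, up to duality, $U(\mathfrak u(8))v$ contains one of
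$$(3,0^4,-1^3),\qquad(2,1,0^4,-1,-2),\qquad(2,1,1,0,-1^4).$$

The group $N$ fixes $v$, the section and $\Lambda^2\mathbb C^6$. So it acts on $U(\mathfrak u(8))v$ through the $SU(2)$ of the last two coordinates. That group fixes every extreme weight vector whose last two entries are equal. Hence $V^N$ contains, up to duality, one of the $\mathfrak{su}(6)$-types
$$(3,0,0,-1,-1,-1),\qquad(2,1,0,0,-1,-2),\qquad(2,1,1,0,-1,-1).$$

None of these occurs in the modules (6):

- The types in $(2k)$ have four equal middle entries.
- The entries of a weight of $(1,1)$ or $(1^5,-1)$ differ by at most $2$.
- The weights of $(3,1)$ have $\ell^1$-norm at most $4$. The three weights above have norm at least $6$ after adding any multiple of $(1^6)$. ∎

## 6. Necessity in Theorem 1, and proof of Theorem 2

We apply (1) according to the type of $W$. At first $Y$ is arbitrary.

**Type $\tilde A$.** Even multiplicity gives $g\in\mathbb N$. Multiplicity one gives $g\in\{\frac12,\frac32\}$ by Lemma 7.

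**Type $\tilde E$.** Proposition 6 on a $D_5$ face, or Proposition 8 on an $E_6$ face, gives $\ell=0$. Since $g\ne1$, we get $g=\frac12$.

**Types $\tilde B,\tilde C,\tilde D$.** The operator is $BC_n(g;a,b)$, where an absent end wall has coupling $1$. Let $m$ be the multiplicity of the walls $q_i\pm q_j\in\pi\mathbb Z$. If $m$ is odd, then either $n=2$, or $m=1$ and Lemma 7 applies. This gives line 2.

If $m$ is even, then $g$ is an integer, and $g\ge2$ by irreducibility. An end wall of odd multiplicity has coupling in $\mathcal O$. For any other end, with coupling $a$, there are three cases.

- The wall is absent and the vertex has type $D_n$. Then $a=1$. By Lemma 5 and Proposition 6, either $n=3$, or $n=4$ and $g=2$.
- The vertex slice is $\mathfrak{so}(2n+1)$. By Proposition 6, $n\le3$ and $(g,a)\in\{(2,2),(2,3)\}$.
- The vertex slice is $\mathfrak{sp}(n)$. By Proposition 6, either $(g,a)=(2,1)$ and $n\le5$, or $(g,a)\in\{(2,2),(3,2)\}$ and $n\le3$.

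If at least one end has odd multiplicity, we obtain line 3 or 4. Otherwise all multiplicities are 2. The three cases then leave finitely many operators, all with $n\le5$.

**Types $\tilde F_4,\tilde G_2$.** If all multiplicities are 2, Proposition 6 leaves finitely many operators. Otherwise apply Proposition 8 or 9 at the special vertex. If the long roots of the slice correspond to the long roots of the operator, the result lies in line 6 or 7, or is a $D_4$ operator from line 2.

If long and short are interchanged, the only candidates outside the table are $G_2(\frac72,\frac32)$, $F_4(3,\frac12)$ and those with $m=8$. Lemma 7 excludes the first and Lemma 11 excludes the second. The last would require an $A_3$ slice of multiplicity 8, which does not exist.

This proves Theorem 2.

For Theorem 1 it remains to treat Lie reductions with all multiplicities 2, outside type $\tilde A$. By Lemma 10 and (Z), at each vertex with a simple slice not of type $A$, the vector $v$ generates a trivial module, a vector module of $\mathfrak{so}(2n+1)$, or the 7-dimensional module of $G_2$. In the last two cases $(\ell_l,\ell_s)=(0,1)$. So the potential is zero or reducible, except in type $\tilde G_2$, where the operator is $A_2(2)$. ∎

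## 7. Construction of the table

Let $\theta_1,\theta_2$ be involutions of a compact simple group $Y$, and let $G^0=(Y^{\theta_1})^0\times(Y^{\theta_2})^0$. This Hermann action has the flat section $\exp\mathfrak a$, where $\mathfrak a$ is maximal abelian in the common $(-1)$-eigenspace [HPTT].

**Lemma 12.** *For such an action with $\dim V^K=1$, the reduced operator is the Sutherland operator with couplings (1).*

*Proof.* This extends [FP, Lemma 3.1] to noncommuting involutions. Diagonalize $\operatorname{ad}\mathfrak a$ and $\theta_1\theta_2$ simultaneously. Let $[q,E]=i\alpha(q)E$ with $\alpha\ne0$, and let $\theta_2E=e^{i\phi}\theta_1E$. The Killing field of $(\xi,\zeta)$ at $e^q$ has length $|e^{-\operatorname{ad}q}\xi-\zeta|$. So the constant vectors
$$\big(E+\theta_1E,\ \pm e^{-i\phi/2}(E+\theta_2E)\big)$$
are eigenvectors of $J$ with eigenvalues $1\mp\cos(\alpha(q)-\phi/2)$. On their orthogonal complement $J$ is constant. In particular the walls are
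$$2\alpha(q)\equiv\phi\pmod{2\pi}.\tag{7}$$

Thus $\delta^{1/2}$ is the usual Sutherland ground state with couplings $m_H/2$, and the first term of $U$ is a Sutherland potential plus a constant [OP]. The second term is a constant plus a sum of inverse squared sines of affine functions. By partial fractions $U=\text{const}+\sum_H c_H/d_H^2$, and Lemma 4 determines the $c_H$. ∎

### Lines 1–3

Line 3 and the integer couplings in line 1 are in [FP] and [EFK]. For the rest of line 1, take $Y=PU(n+1)$ and $G=PO(n+1)\times PO(n+1)$. Use the trivial module, or the module $S^{n+1}\mathbb C^{n+1}\otimes\det$ of one factor. In the latter, the diagonal sign matrices fix only the line of $x_1\cdots x_{n+1}$, which has degree one.

For line 2, take $Y=SO(2n+2a+2b)$ and
$$G=S\big(O(n+2a)\times O(n+2b)\big)\times S\big(O(n)\times O(n+2a+2b)\big).$$
The $q_j$ are the principal angles between an $n$-plane and a fixed $(n+2a)$-plane. The multiplicities are $1$, $2a$ and $2b$. Both $K$ and the isotropy groups of the end walls project onto the diagonal sign matrices in $O(n)$.

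So modules of $O(n)$ have degree zero at the ends. The trivial module and $S^n\mathbb C^n\otimes\det$ give $g=\frac12$ and $g=\frac32$. If $n=2$, the $O(2)$-module with weights $\pm2\ell$ gives $g=\frac12+\ell$.

### Line 4

Let $S=SO(p)$ with $p\in\{2n,2n+1\}$, or let $S=Sp(n)$ and $p=2n$. Put $N=p+k$ with $k\ge0$. Let $Y=SO(2N)$ or $Sp(N)$ respectively, and fix $I\in Y$ with $I^2=-1$.

Let $G$ consist of the pairs $(x_1,x_2)$, acting by $y\mapsto x_1yx_2^{-1}$, such that $x_1I=\pm Ix_1$ and

- in the real case, $x_1\in O(2N)$, $x_2\in S\times O(2N-p)$ and $\det x_1=\det x_2$;
- in the quaternionic case, $x_1\in Sp(N)$ and $x_2\in S\times Sp(N-n)$.

Let $X(y)\in\mathfrak s$ be the upper left block of $y^{-1}Iy$. The map $X$ is equivariant for the natural surjection $G\to S\times\{\pm1\}$. The matrix $1+iX$ is the Hermitian Gram matrix of $p$ vectors in $\mathbb C^N$, so the kernel of that surjection is transitive on each fibre of $X$. Therefore $G_y$ maps onto the stabilizer of $X(y)$.

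On the section, $X$ has eigenvalues $\pm i\cos q_j$, and also $0$ if $p$ is odd. There are two kinds of walls.

- The preimages of the walls of $\mathfrak s$ have the same spheres as in $\mathfrak s$.
- At $\sin q_j=0$ the Gram matrix drops rank. This happens in real codimension $2k+2$, so the multiplicity is $2k+1$. Since $X$ stays regular there, modules of $S\times\{\pm1\}$ have degree zero.

Thus every thin $S$-module, with a suitable sign for $-1$, gives a Lie reduction with $b=k+\frac12$. The couplings $(g,a)$ are read from its degrees in $\mathfrak s$.

For (i), omit the sign and use the modules with a one-dimensional zero weight space: spins $(\ell,\ell)$ for $SO(4)$, and $S^{4\ell}\mathbb C^4$ for $SO(6)$. For (ii) and (iii) use the following modules. Their degrees follow from (2) and Proposition 6(1).

| $S$ | $\lambda$ | $(g,a)$ |
|---|---|---|
| $SO(5)$ | $(2,1)$; $(3,1)$ | $(2,2)$; $(2,3)$ |
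| $Sp(2)$ | $(4,2)$ | $(3,2)$ |
| $SO(7)$ | $(3,3,0)$ | $(2,3)$ |
| $Sp(3)$ | $(3,3,0)$; $(4,4,4)$ | $(2,2)$; $(3,2)$ |
| $SO(8)$ | $(3,3,0,0)$ | $(2,1)$ |
| $Sp(5)$ | $(2,2,2,2,2)$ | $(2,1)$ |

It remains to check that these weights are thin. In rank two this is (3).

*The weights $(3,3,0,\dots)$.* The module consists of the $SL_2$-invariant sextics on the variety of isotropic $u\in\mathbb C^2\otimes\mathbb C^p$. Let $u_i^\pm\in\mathbb C^2$ be the weight components of $u$. Put $d_i=u_i^+\wedge u_i^-$ and $\mu_i=u_i^+u_i^-\in S^2\mathbb C^2$. If $p=7$, also put $\mu_4=\frac12u_0^2$.

In the orthogonal cases isotropy says $\mu_1+\dots+\mu_4=0$. So in all three cases the zero weight space is spanned by the nonzero function $\det(\mu_1,\mu_2,\mu_3)$ and by the monomials $d_id_jd_k$ and $d_i(\mu_j,\mu_k)$. The element $w_0$ negates the $d_i$ and fixes the $\mu_i$ in the orthogonal cases, and does the reverse in the symplectic case. So the determinant spans an eigenspace.

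*The weights $(r^n)$.* Skew Howe duality for $(Sp(n),Sp(r))$ [Ho] gives
$$V_{(r^n)}\big|_{Sp(1)^n}=\bigoplus_{0\le t_i\le r}\Big(\bigotimes_i\Lambda_0^{t_i}\mathbb C^{2r}\Big)^{Sp(r)}\otimes\bigotimes_iS^{r-t_i}\mathbb C^2 .$$
For even $r$, weight zero requires all $t_i$ to be even. The sign of $w_0$ is then determined by the parity of $\frac12\sum t_i$. Consider odd parity.

- For $(r,n)=(2,5)$ we need $SO(5)$-invariants of one, three or five vectors. The determinant is the only one.
- For $(r,n)=(4,3)$, $t$ is a permutation of $(2,0,0)$, $(4,2,0)$, $(4,4,2)$ or $(2,2,2)$. Only the last has an invariant, and it has exactly one.

So both weights are thin.

### Lines 5–7

Take $\theta_1=\theta_2$ and a module of one factor of $G$. The split forms with the trivial module give line 5. The modules of Propositions 8 and 9 give all of lines 6 and 7 except $F_4(2,\frac12)$, $F_4(2,\frac32)$ and $G_2(\frac32,\frac12)$.

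For the two $F_4$ operators, let $Y=E_8$ and let $\beta,\beta'$ be orthogonal roots. Let $\theta_1$ and $\theta_1\theta_2$ be conjugation by $-1\in SU(2)_\beta$ and $-1\in SU(2)_{\beta'}$. The slice at the identity is the $F_4$ slice with $m=4$. Its $\mathfrak{su}(2)_0$ is the ideal $\mathfrak{su}(2)_\beta$ of the Lie algebra of $Y^{\theta_1}$.

The $(-1)$-eigenspace of $\theta_1\theta_2$ is $\mathbf{56}\otimes\mathbb C^2$, and its nonzero $\mathfrak a$-weights are the short roots. By (7), the doubles of these roots are the long roots of the operator. Spins $0$ and $3$ of $SU(2)_\beta$ now give $F_4(2,\frac12)$ and $F_4(2,\frac32)$.

For the $G_2$ operator, let $Y=Spin(8)$. Let $c,c'$ be distinct transpositions in the triality group fixing $G_2$, with $c$ induced by octonion conjugation. Let $\gamma\in G_2$ be an involution, and put $\theta_1=c\operatorname{Ad}\gamma$ and $\theta_2=c'\operatorname{Ad}\gamma$. The slice at the identity is the split $G_2$ slice, with group $SO(4)$.

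The nontrivial eigenspaces of $\theta_1\theta_2=cc'$ are two 7-dimensional $G_2$-modules. By (7), the triples of the short roots are the long roots of the operator. The module $\Lambda^2\mathbb C^5$ of $Y^{\theta_1}=Spin(3)\cdot Spin(5)$ restricts to $SO(4)$ with spins $(\frac12,\frac12)$, $(1,0)$ and $(0,1)$. So it has one $K$-fixed line, of slice degrees $(0,1)$. This gives $G_2(\frac32,\frac12)$ and completes the proof of Theorem 1. ∎

**Remark.** The finite set in Theorem 2 is not empty. Let conjugation and inversion act on $SO(8)$. The thin module $V_{(3,3,0,0)}$ then gives $D_4$ with $g=2$, which is not a Lie reduction.

## 8. Proof of Theorem 3

At a special vertex of an exceptional Sutherland potential, the slice has the same exceptional type. This is because $W(E_n)$, $W(F_4)$ and $W(G_2)$ are maximal among crystallographic reflection groups of their rank.

**(a)** By Lemma 4, a vector spanning a line invariant under all $U(q)$ is harmonic. Lemmas 5 and 7 give $\ell\le1$. Since $m\in\{1,2\}$, we get $g\in\{\frac12,1,\frac32,2\}$.

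Conversely, take the isotropy action on a compact symmetric space of type $E_n$ with $m=1$ or $2$. There the second term of $U$ is $\sum_{\alpha>0}|\alpha|^2\Omega_\alpha/\sin^2\alpha(q)$. The volume element of $\mathfrak a$ in $V=\Lambda^n\mathfrak p_{\mathbb C}$ defines a linear function on every wall sphere. So it is harmonic of degree one, and gives $g=\frac32$ or $g=2$. The trivial module gives $g=\frac12$.

**(b)** Over the principal orbits, the reduced geodesic flow lives on $T^*\mathfrak a_{\rm reg}\times(\mathfrak k^\perp/K)$ and has potential $\frac12\langle J(q)^{-1}\xi,\xi\rangle$ [FP2]. A *scalar subsystem* is an invariant subset $T^*\mathfrak a_{\rm reg}\times\{K\xi\}$. This includes the usual case in which a reduced coadjoint orbit is a point. Invariance means
$$[J(q)^{-1}\xi,\xi]\in[\mathfrak k,\xi]\quad\text{for all regular }q.$$

Multiply by $d_H^2$, pass to the wall as in Lemma 4, and project to the algebra $\mathfrak l$ of the special vertex. Write $\xi=\sum_{\alpha>0}\xi_\alpha$ for the projection. Then $[\xi_\alpha,\xi]\in[\mathfrak m,\xi]$ for every root of multiplicity one or two. Every $\xi_\alpha$ is nonzero, because the potential has a pole on that wall.

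If there is an $A_2$ subsystem of multiplicity one, project further to its $\mathfrak{so}(3)$. Then $\xi$ commutes with each of its three nonzero coordinate components, which is impossible.

Otherwise the slice is adjoint, and $[\xi_\alpha,\xi]=[h,\xi]$ for some $h\in\mathfrak t$. The $\alpha$-component of this equation gives $\alpha(h)=0$. Hence $\operatorname{Ad}(e^{s\xi_\alpha})\xi=\operatorname{Ad}(e^{sh})\xi$ for all $s$. For suitable $s$ the element $e^{s\xi_\alpha}$ represents the reflection in $\alpha$. So the orbit $T\xi$ is Weyl-invariant.

Choose a long $A_2$ inside a subsystem $D_4$ or $G_2$. In its $\mathfrak{su}(3)$ consider the nonzero $T$-invariant $t=\xi_{12}\xi_{23}\xi_{31}$. A transposition sends $t$ to $-\bar t$, while the element $-1$ of $W(D_4)$ or $W(G_2)$ sends it to $\bar t$. Hence $t=0$, a contradiction. ∎
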